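\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\St}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title[Components of the set of stabilizing gains]{The number of connected components of the set of stabilizing output feedback gains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(A,B,C)$ be a real linear control system with $n$ states, and consider the set of gains $K$ for which $A+BKC$ is stable. We prove that the maximum number of connected components of this set is $2^{\Theta(n^2)}$. The best lower bound that we know of in the literature is $2^{n-1}$, due to Feng and Lavaei, and it requires linear constraints on $K$. Our lower bound needs no constraint on $K$ and holds on a non-empty open set of systems. The upper bound holds under arbitrary affine constraints, and for the sum of all the Betti numbers. The main step is a construction which imposes $D^2$ real equations on the gain, locally, using only $O(D)$ states. We obtain the same order of growth in discrete time, and show that the quadratic cost of output feedback can have $2^{\Omega(n^2)}$ local minima.
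\end{abstract}

\maketitle

\section{Introduction}

For a semi-algebraic set $X$ we write $b_0(X)$ for the number of its connected components, and $b(X)$ for the sum of its rational Betti numbers. For a square complex matrix $M$ we write $\alpha(M)$ for the largest real part of an eigenvalue of $M$, and we call $M$ \emph{stable} if $\alpha(M)<0$.

A basic problem of control theory is to stabilize a linear system
\[
\dot x=Ax+Bu,\qquad y=Cx,
\]
by a static output feedback $u=Ky$. This paper is about the topology of the set of solutions. We begin with some notation.

\begin{notation}
A \emph{plant} with $n$ states, $m$ inputs and $p$ outputs is a triple $\Sigma=(A,B,C)$ of real matrices of sizes $n\times n$, $n\times m$ and $p\times n$. For a \emph{gain} $K\in\R^{m\times p}$ we put $M_\Sigma(K)=A+BKC$, and
\[
\St(\Sigma)=\{K\in\R^{m\times p}\mid \alpha(M_\Sigma(K))<0\}.
\]
If $A,B,C$ are allowed to be complex we speak of a \emph{complex plant}. Gains are always real.
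\end{notation}

\begin{definition}
We denote by $\beta(n)$ the supremum of $b_0(\St(\Sigma))$ over all plants $\Sigma$ with $n$ states and any number of inputs and outputs.
\end{definition}

A method which improves a stabilizing gain continuously never leaves the component in which it starts. For this reason the question of how many components there can be has received much attention in the study of gradient methods for control \cite{FL,BMM1,BMM2,FP}. The general tool for bounding such numbers from above is the following classical theorem.

\begin{theorem}[Thom \cite{Thom}, Milnor \cite{Milnor}]\label{thm:TM}
If $X\subset\R^t$ is the set of common zeros of finitely many polynomials of degree at most $d$, then $b(X)\le d(2d-1)^{t-1}$.
\end{theorem}

\subsection{Known bounds}
For state feedback, that is for $C=I$, the set $\St(\Sigma)$ is empty or contractible (see \cite{BMM2}). For output feedback it can be disconnected. Upper bounds in special cases were obtained by Gryazina and Polyak \cite{GP}. For plants with one input and one output, Bu, Mesbahi and Mesbahi \cite{BMM1} proved the upper bound $\lceil n/2\rceil$.

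Large lower bounds have been proved for \emph{structured} feedback, where $K$ is confined to a linear subspace. In that setting Feng and Lavaei \cite{FL} found examples with $2^{n-1}$ components, and examples in discrete time with $2^{\lfloor n/2\rfloor}$ components are given in \cite{BMM2}. As far as we know, the true order of growth had not been determined, with or without structure.

Two other lines of work are related. First, deciding whether $\St(\Sigma)$ is empty was recently shown to be NP-hard, already for plants with a single input \cite{Lofberg,BS}. Second, when $n=mp$ the assignment of the whole spectrum of $M_\Sigma(K)$ is a problem of Schubert calculus \cite{BB}, and all of its many solutions can be real \cite{Sottile}.

In both situations the matrices $M_\Sigma(K)$ form an affine space of dimension at most $n$. The stable ones form a union of components of the complement of the hypersurface $\det(M\otimes I+I\otimes M)=0$, of degree at most $n^2$. Theorem~\ref{thm:TM} therefore limits all such examples to $2^{O(n\log n)}$ components.

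\section{Main results}

\subsection{The order of growth}
The upper bound is a short consequence of Theorem~\ref{thm:TM} and Lyapunov's theorem.

\begin{theorem}\label{thm:upper}
Let $\Sigma$ be a plant with $n$ states, and let $\mathcal K$ be any affine space of gains. Then
\[
b(\St(\Sigma)\cap\mathcal K)\le 3^{2n^2+n}.
\]
\end{theorem}

Our main result is that the quadratic exponent is necessary, even for the number of components and even when $K$ is unconstrained.

\begin{theorem}\label{thm:lower}
Let $k\ge1$ and $n\ge 234k$. There is a non-empty open set of plants $\Sigma$ with $n$ states, $5k$ inputs and $12k$ outputs for which $\St(\Sigma)$ has at least
\[
(3/e)^{3k^2}
\]
bounded connected components.
\end{theorem}

Since $3>e$, the two theorems give the following.

\begin{corollary}
$\beta(n)=2^{\Theta(n^2)}$.
\end{corollary}

\begin{remark}
The set of plants in Theorem~\ref{thm:lower} is open, so it contains controllable and observable plants with rational entries. We have not tried to optimize the constants.
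\end{remark}

\begin{remark}
Here is the difficulty in Theorem~\ref{thm:lower}. The gain has of the order of $n^2$ entries, but stability depends only on the $n$ coefficients of the characteristic polynomial. Each of these is multi-affine in $K$, so its Hessian has zero diagonal and is never definite. We nevertheless have to confine $K$ in every direction.

We do this by passing to the logarithm of the characteristic polynomial, that is, to power sums of the eigenvalues. For a suitable plant, an integral of the quadratic term of this logarithm is positive definite (Lemma~\ref{lem:definite}). The device of using power sums to extract a sum of squares from a few multi-affine equations appears, for elementary symmetric polynomials, in \cite[Example 2.2]{BP}.
\end{remark}

\subsection{Sparsity patterns, discrete time and local minima}
For $K\in\St(\Sigma)$ and $M=M_\Sigma(K)$, the \emph{quadratic cost} of $K$ is $J(K)=\tr P$, where $P$ solves
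\[
M^TP+PM+I+C^TK^TKC=0.
\]
In discrete time, $K$ is stabilizing if all the eigenvalues of $M_\Sigma(K)$ lie in the open unit disc.

\begin{corollary}\label{cor:variants}
Let $k\ge1$ and $n\ge234k$.
\begin{enumerate}
\item[(a)] There is a real $n\times n$ matrix $A$ such that the set of stable real matrices which agree with $A$ outside the upper left $5k\times12k$ block has at least $(3/e)^{3k^2}$ connected components.
\item[(b)] Theorems~\ref{thm:upper} and \ref{thm:lower} also hold in discrete time.
\item[(c)] For the plants of Theorem~\ref{thm:lower}, the cost $J$ has local minimizers in at least $(3/e)^{3k^2}$ different components of $\St(\Sigma)$.
\end{enumerate}
\end{corollary}

Part (a) is an instance of structured state feedback with $B=C=I$, in which the structure is a pattern of zeros.

\section{Proofs of the main results}

Throughout, $\|\cdot\|$ denotes the operator norm and $\ii=\sqrt{-1}$.

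\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\mathcal A=M_\Sigma(\mathcal K)$, an affine space of $n\times n$ matrices, and let $\mathcal A_-$ be the set of its stable elements. The set $\St(\Sigma)\cap\mathcal K$ is homeomorphic to the product of $\mathcal A_-$ with a Euclidean space, so it is enough to bound $b(\mathcal A_-)$.

Let $X$ be the set of triples $(M,P,L)$, with $P$ and $L$ real symmetric, such that
\begin{equation}\label{eq:lyap}
M\in\mathcal A,\qquad P=L^2,\qquad MP+PM^T=-I.
\end{equation}
These are equations of degree at most $2$ in $2n^2+n$ variables.

Let $(M,P,L)\in X$. If $Px=0$, then $-|x|^2=x^T(MP+PM^T)x=0$. Hence $P$ is positive definite and $L$ is invertible. If $M^Tw=\lambda w$ with $w\neq0$, then $2\operatorname{Re}(\lambda)\,w^*Pw=-|w|^2$, so $M$ is stable.

Conversely, by Lyapunov's theorem, for stable $M$ the last equation in \eqref{eq:lyap} has a unique solution $P$. This solution is positive definite and depends continuously on $M$.

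The part of $X$ on which $L$ is positive definite is therefore open and closed in $X$, and it is homeomorphic to $\mathcal A_-$. Now apply Theorem~\ref{thm:TM}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
There are three steps. In Proposition~\ref{prop:equations} we find nine matrix equations of the form $UV=0$, of size $O(k)$, whose real solutions are finite in number and at least $(3/e)^{3k^2}$. In Proposition~\ref{prop:test} we show that one such equation can be tested, locally, by the spectrum of a complex plant with $O(k)$ states. In Proposition~\ref{prop:merge} we merge several complex plants into a single real plant.

\subsubsection{Matrix equations with many real solutions}
We use the following theorem of Vakil (\cite[Proposition 1.3]{Vakil} and its proof).

\begin{theorem}[Vakil]\label{thm:vakil}
Let $\sigma_1,\dots,\sigma_q$ be Schubert classes on a complex Grassmannian whose codimensions add up to its dimension, and let $d$ be their intersection number. For a Zariski dense set of $q$-tuples of real flags, the intersection of the corresponding Schubert varieties consists of exactly $d$ points, all of them real.
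\end{theorem}

Let $\lambda=(k^k)$ be the $k\times k$ square partition. In the Grassmannian of $3k$-planes in $\C^{6k}$, the Schubert class $\sigma_\lambda$ has codimension $k^2$. It is represented by
\[
\Omega(E)=\{H\mid\dim(H\cap E)\ge k\},
\]
where $E$ is any $3k$-plane. The Grassmannian has dimension $9k^2$. Let $d_k$ be the degree of $\sigma_\lambda^9$.

The next estimate comes from counting dimensions of Specht modules. This is a standard way to exhibit large Littlewood--Richardson coefficients; see \cite{PPY}.

\begin{lemma}\label{lem:count}
$d_k\ge(3/e)^{3k^2}$.
\end{lemma}

\begin{proof}
Write the cube of the Schur function $s_\lambda$ as $\sum_\nu c_\nu s_\nu$. Every $\nu$ which occurs has at most $3k$ rows. We use the descriptions of the Littlewood--Richardson coefficients in terms of Grassmannians, general linear groups and symmetric groups \cite{Fulton}.

Let $V$ be the irreducible representation of $\mathrm{GL}_{3k}(\C)$ with highest weight $\lambda$. Then $d_k$ is the multiplicity of $\det^{3k}$ in $V^{\otimes9}$. The product $V\otimes V$ contains the representation with highest weight $(k^{2k})$, which is $V^*\otimes\det^k$. So $V^{\otimes 9}$ contains $V^{\otimes3}\otimes(V^{\otimes3})^*\otimes\det^{3k}$, and Schur's lemma gives
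\[
d_k\ge\sum_\nu c_\nu^2 .
\]

Let $f^\nu$ be the dimension of the Specht module $\mathbb S^\nu$, and let $h$ be the product of the hook lengths of $\lambda$, so that $f^\lambda=(k^2)!/h$. The module induced from $\mathbb S^\lambda\boxtimes\mathbb S^\lambda\boxtimes\mathbb S^\lambda$ to the symmetric group on $3k^2$ letters is $\bigoplus_\nu c_\nu\mathbb S^\nu$. Comparing dimensions,
\[
\sum_\nu c_\nu f^\nu=\frac{(3k^2)!}{h^3}.
\]
Since $\sum_{\nu\vdash 3k^2}(f^\nu)^2=(3k^2)!$, the Cauchy--Schwarz inequality yields
\[
\sum_\nu c_\nu^2\ge\frac{(3k^2)!}{h^6}.
\]
The hook lengths of $\lambda$ are the numbers $a+b-1$ with $1\le a,b\le k$. Their arithmetic mean is $k$, so $h\le k^{k^2}$. Finally, $(3k^2)!\ge(3k^2/e)^{3k^2}$.
\end{proof}

\begin{proposition}\label{prop:equations}
There are $\Theta_1,\dots,\Theta_9\in\R^{3k\times3k}$ such that the system
\begin{equation}\label{eq:system}
(X-\Theta_j)\begin{pmatrix}I_k\\ Z_j\end{pmatrix}=0,\qquad 1\le j\le 9,
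\end{equation}
in the unknowns $X\in\R^{3k\times3k}$ and $Z_1,\dots,Z_9\in\R^{2k\times k}$, has exactly $d_k$ solutions.
\end{proposition}

\begin{proof}
The condition $\dim(H\cap E)\ge k+1$ has codimension $(k+1)^2>k^2$. By Kleiman's theorem on general translates \cite{Kleiman}, for $(E_1,\dots,E_9)$ in a non-empty Zariski open set, every $H\in\bigcap_j\Omega(E_j)$ thus satisfies $\dim(H\cap E_j)=k$ for all $j$. By Theorem~\ref{thm:vakil} we can choose real $E_1,\dots,E_9$ in this open set so that $\bigcap_j\Omega(E_j)$ consists of $d_k$ real planes $H_1,\dots,H_{d_k}$.

Choose general coordinates on $\R^{6k}$. Then each $E_j$ and each $H_\mu$ projects isomorphically onto the first $3k$ coordinates, and each $H_\mu\cap E_j$ projects isomorphically onto the first $k$ coordinates. Let $E_j$ be the graph of $\Theta_j$, and $H_\mu$ the graph of $X_\mu$.

If \eqref{eq:system} holds, then the graph of $X$ lies in every $\Omega(E_j)$, so $X=X_\mu$ for some $\mu$. Conversely, the kernel of $X_\mu-\Theta_j$ projects isomorphically onto the first $k$ coordinates. Hence for $X=X_\mu$ exactly one $Z_j$ solves the $j$-th equation.
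\end{proof}

\subsubsection{Testing a matrix equation with few states}
Fix an integer $D\ge1$. The constants $c_1,c_2,\dots$ below are positive and depend only on $D$.

\begin{notation}
Let $\mathcal V=\R[\xi]/(\xi-1)^{2D}$, and let $\ell:\mathcal V\to\R$ be the functional
\[
\ell(f)=\Res_{\xi=1}\frac{f(\xi)}{(\xi-1)^{2D}} .
\]
Index the coordinates of $\R^D$ by $0,\dots,D-1$. Define linear maps $N:\mathcal V\to\mathcal V$, $B_0:\R^D\to\mathcal V$ and $C_0:\mathcal V\to\R^D$ by
\[
Nf=(\xi^D-1)f,\qquad B_0e_a=\xi^a,\qquad (C_0f)_a=\ell(\xi^af).
\]
We fix a basis of $\mathcal V$, regard these maps as matrices, and put
\[
G(s)=C_0(sI-N)^{-1}B_0,\qquad F(z)=Dz\,G(z-1).
\]
\end{notation}

The matrix $N$ is nilpotent. Since $\ell$ vanishes on polynomials of degree at most $2D-2$, we also have
\begin{equation}\label{eq:CB}
C_0B_0=0 .
\end{equation}

\begin{lemma}\label{lem:definite}
We have $\|F(-r^D)\|\le c_1\min(r,1/r)$ for $r>0$, and the quadratic form
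\[
\mathcal Q(W)=\int_0^\infty\tr\Bigl(\bigl(WF(-r^D)\bigr)^2\Bigr)\frac{dr}{r}
\]
is positive definite on $\R^{D\times D}$.
\end{lemma}

\begin{proof}
Let $z\neq0,1$. The $(a,b)$ entry of $G(z-1)$ is the residue at $\xi=1$ of
\[
\frac{\xi^{a+b}}{(\xi-1)^{2D}(z-\xi^D)} .
\]
This function is $O(|\xi|^{-2})$ at infinity, so its residues add up to zero. Its other poles are the $D$-th roots of $z$, and they are simple. Computing the residues there, we obtain
\begin{equation}\label{eq:F}
F(z)=\sum_{\xi^D=z}\Phi(\xi),
\end{equation}
where
\[
\Phi(\xi)=\rho(\xi)\,v(\xi)v(\xi)^T,\qquad
\rho(\xi)=\frac{\xi}{(\xi-1)^{2D}},\qquad
v(\xi)=(1,\xi,\dots,\xi^{D-1})^T .
\]
The entries of $\Phi$ are $\xi^{j}/(\xi-1)^{2D}$ with $1\le j\le 2D-1$. Therefore
\begin{equation}\label{eq:decay}
\|\Phi(re^{\ii\theta})\|=O(\min(r,1/r)),
\end{equation}
uniformly for $\theta$ in a compact subset of $(0,2\pi)$. The $D$-th roots of $-r^D$ are the numbers $re^{\ii\theta_l}$, where
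\[
\theta_l=(2l-1)\pi/D\in(0,2\pi),\qquad 1\le l\le D .
\]
This proves the bound on $F$, and shows that $\mathcal Q$ is well defined.

Fix $W\in\R^{D\times D}$. Put $w(\xi,\eta)=v(\xi)^TWv(\eta)$ and
\[
R(\xi,\eta)=\tr\bigl(W\Phi(\xi)W\Phi(\eta)\bigr)=\rho(\xi)\rho(\eta)\,w(\xi,\eta)\,w(\eta,\xi).
\]
For $\theta,\theta'\in(0,2\pi)$ let
\[
I(\theta,\theta')=\int_0^\infty R(re^{\ii\theta},re^{\ii\theta'})\frac{dr}{r}.
\]
By \eqref{eq:F}, $\mathcal Q(W)=\sum_{l,l'}I(\theta_l,\theta_{l'})$.

We now rotate the ray of integration, by a different angle in each term. Suppose that $\theta+\varphi$ and $\theta'+\varphi$ also lie in $(0,2\pi)$. The rational function
\[
\zeta\mapsto R(\zeta e^{\ii\theta},\zeta e^{\ii\theta'})
\]
has no pole in the closed sector between the arguments $0$ and $\varphi$. By \eqref{eq:decay} it is $O(\min(|\zeta|,1/|\zeta|)^2)$ there. Cauchy's theorem gives
\[
I(\theta,\theta')=I(\theta+\varphi,\theta'+\varphi).
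\]
Take $\varphi=\pi-(\theta_l+\theta_{l'})/2$. With $q=l-l'$, so that $|q|<D$, we get
\[
I(\theta_l,\theta_{l'})=I(\pi+\pi q/D,\ \pi-\pi q/D).
\]
In the last integral the two arguments of $R$ are complex conjugates of each other. As $W$ is real,
\[
R(\xi,\bar\xi)=|\rho(\xi)|^2\,|w(\xi,\bar\xi)|^2 .
\]
Writing $\xi_q(r)=-re^{\ii\pi q/D}$, we conclude that
\[
\mathcal Q(W)=\sum_{|q|<D}(D-|q|)\int_0^\infty
\bigl|\rho(\xi_q(r))\bigr|^2\,\Bigl|w\bigl(\xi_q(r),\overline{\xi_q(r)}\bigr)\Bigr|^2\,\frac{dr}{r}\ \ge\ 0 .
\]

Suppose that $\mathcal Q(W)=0$. For $0\le q<D$ the polynomial $\xi\mapsto w(\xi,e^{-2\pi\ii q/D}\xi)$ then vanishes on a ray, and so it vanishes identically. For each $\xi\neq0$ the polynomial $w(\xi,\cdot)$ thus has $D$ distinct roots, while its degree is less than $D$. Hence $w=0$, which means that $W=0$.
\end{proof}

\begin{notation}
For real $D\times D$ matrices $U,V,Y,Y'$ we define the complex $3D\times3D$ matrix
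\begin{equation}\label{eq:Gamma}
\Gamma\begin{pmatrix}U&Y\\ Y'&V\end{pmatrix}
=\begin{pmatrix}N&0\\0&0\end{pmatrix}
+\begin{pmatrix}\ii B_0&0\\0&I_D\end{pmatrix}
\begin{pmatrix}U&Y\\ Y'&V\end{pmatrix}
\begin{pmatrix}0&I_D\\ C_0&0\end{pmatrix}.
\end{equation}
When $Y=Y'=0$ we abbreviate it to
\[
\Gamma(U,V)=\begin{pmatrix}N&\ii B_0U\\ VC_0&0\end{pmatrix}.
\]
\end{notation}

\begin{proposition}\label{prop:test}
There is $\delta>0$, depending only on $D$, such that the following hold for all $U,V\in\R^{D\times D}$.
\begin{enumerate}
\item[(a)] If $UV=0$, then $\alpha(\Gamma(U,V))=0$.
\item[(b)] If $\|UV\|<\delta$ and $\alpha(\Gamma(U,V))\le0$, then $UV=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $W=UV$ and $\Gamma=\Gamma(U,V)$. Taking a Schur complement and using $\det(sI-N)=s^{2D}$, we find for $s\ne0$ that
\begin{equation}\label{eq:char}
\det(sI-\Gamma)=s^D\det\Bigl(sI-N-\frac{\ii}{s}B_0WC_0\Bigr)
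=s^{3D}\det\Bigl(I-\frac{\ii}{s}WG(s)\Bigr).
\end{equation}
This proves (a).

Now assume that $\alpha(\Gamma)\le0$. Since $\tr\Gamma=0$, all the eigenvalues of $\Gamma$ lie on the imaginary axis. By \eqref{eq:CB},
\[
\tr\Gamma^2=\tr N^2+2\ii\tr(WC_0B_0)=0 .
\]
So all the eigenvalues are zero, and the last determinant in \eqref{eq:char} equals $1$ for all $s\neq0$.

Let $r>0$, $z=-r^D$ and $s=z-1$, and consider the real matrix
\[
E=\frac{WG(s)}{s}=\frac{WF(z)}{Dzs}.
\]
We have $\det(I+E^2)=|\det(I-\ii E)|^2=1$. The function $G(s)/s$ is a polynomial in $1/s$, so it is bounded for $s\le-1$. Hence $\|E\|\le c_2\|W\|$.

If $\|W\|\le1/(2c_2)$, we may expand the logarithm:
\[
0=\log\det(I+E^2)=\tr E^2+\sum_{j\ge2}\frac{(-1)^{j-1}}{j}\tr E^{2j}.
\]
It follows that $|\tr E^2|\le D\|E\|^4$. Multiplying by $(Dzs)^2$ and using the bound on $F$ in Lemma~\ref{lem:definite}, we get
\[
\bigl|\tr\bigl((WF(z))^2\bigr)\bigr|\le D\|E\|^2\|WF(z)\|^2\le c_3\|W\|^4\min(r,1/r)^2 .
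\]
Integration against $dr/r$ gives $\mathcal Q(W)\le c_3\|W\|^4$. On the other hand, $\mathcal Q(W)\ge c_4\|W\|^2$ by Lemma~\ref{lem:definite}. Thus $W=0$ whenever $\|W\|$ is small enough, which proves (b).
\end{proof}

\subsubsection{Merging plants}
We place the plants at widely separated frequencies, where they interact only weakly. Separation of frequencies is a familiar device, and it is also used in the reduction of \cite{BS}.

\begin{proposition}\label{prop:merge}
Let $\Sigma_1,\dots,\Sigma_q$ be complex plants with $n_1,\dots,n_q$ states, each with $m$ inputs and $p$ outputs. Let $\mathcal B\subset\R^{m\times p}$ be compact, and let $\varepsilon>0$. There is a real plant $\Sigma$ with $2(n_1+\dots+n_q)$ states such that
\[
\Bigl|\alpha(M_\Sigma(K))-\max_{1\le j\le q}\alpha(M_{\Sigma_j}(K))\Bigr|<\varepsilon
\qquad\text{for all }K\in\mathcal B .
\]
\end{proposition}

\begin{proof}
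Write $\Sigma_j=(A_j,B_j,C_j)$, and let $\Sigma_{-j}$ be the complex conjugate plant. Below, $j$ and $l$ range over $\pm1,\dots,\pm q$, and $n=2(n_1+\dots+n_q)$. For $\omega>0$ define a complex plant $\Sigma=(A,B,C)$ on $\bigoplus_j\C^{n_{|j|}}$ by
\[
A=\bigoplus_j(A_j+\ii j\omega I),\qquad Bu=(B_ju)_j,\qquad C(x_j)_j=\sum_jC_jx_j .
\]
The vectors with $x_{-j}=\overline{x_j}$ for all $j$ are a real form of the state space. This real form is preserved by $A$, contains $B\R^m$, and is mapped into $\R^p$ by $C$. So $\Sigma$ is a real plant in a suitable basis.

Write $M_\Sigma(K)=\omega\Delta+\Lambda+\Xi$, where
\[
\Delta=\bigoplus_j\ii jI,\qquad \Lambda=\bigoplus_jM_{\Sigma_j}(K),
\]
and $\Xi$ has zero diagonal blocks and off-diagonal blocks $\Xi_{jl}=B_jKC_l$. Since $K$ is real,
\[
\alpha(\omega\Delta+\Lambda)=\max_{1\le j\le q}\alpha(M_{\Sigma_j}(K)).
\]
Let $\Psi$ have zero diagonal blocks and off-diagonal blocks $\Xi_{jl}/(\ii(l-j))$. Then $\Delta\Psi-\Psi\Delta=-\Xi$, and so
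\[
(I+\Psi/\omega)^{-1}M_\Sigma(K)(I+\Psi/\omega)=\omega\Delta+\Lambda+\mathcal E,
\]
where $\|\mathcal E\|=O(1/\omega)$ uniformly for $K\in\mathcal B$.

Fix $\eta>0$, and let $\mathcal O$ be the union of the open discs of radius $\eta$ around the eigenvalues of $\omega\Delta+\Lambda$. Each diagonal block of this matrix is a scalar translate of a matrix lying in a fixed compact set. Hence its resolvent is bounded outside $\mathcal O$ by a constant independent of $\omega$ and of $K\in\mathcal B$.

For large $\omega$, the spectrum of $\omega\Delta+\Lambda+t\mathcal E$ therefore lies in $\mathcal O$ for all $t\in[0,1]$. By continuity in $t$, it meets every component of $\mathcal O$. These components have diameter at most $2n\eta$, so
\[
|\alpha(M_\Sigma(K))-\alpha(\omega\Delta+\Lambda)|\le 2n\eta .
\]
It remains to take $\eta<\varepsilon/(2n)$.
\end{proof}

We can now assemble the plant.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
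Let $D=3k$. Partition a gain $K\in\R^{5k\times12k}$ as
\[
K=\begin{pmatrix}X&S_1&\cdots&S_9\\ T&Z_1&\cdots&Z_9\end{pmatrix},
\]
where $X$ is $3k\times3k$, $T$ is $2k\times3k$, each $S_j$ is $3k\times k$, and each $Z_j$ is $2k\times k$. Padding with zeros, form the $D\times D$ matrices
\[
\widehat T=\begin{pmatrix}0\\ T\end{pmatrix},\qquad
\widehat S_j=\begin{pmatrix}S_j&0\end{pmatrix},\qquad
V_j=\begin{pmatrix}I_k&0\\ Z_j&0\end{pmatrix}.
\]
With $\Theta_1,\dots,\Theta_9$ as in Proposition~\ref{prop:equations}, consider the four matrices
\begin{equation}\label{eq:four}
\Gamma(U,I_D),\qquad
U\in\bigl\{\widehat T,\ (S_1\ S_2\ S_3),\ (S_4\ S_5\ S_6),\ (S_7\ S_8\ S_9)\bigr\},
\end{equation}
and the nine matrices
\begin{equation}\label{eq:nine}
\Gamma\begin{pmatrix}X-\Theta_j&\widehat S_j\\ \widehat T&V_j\end{pmatrix},\qquad 1\le j\le9 .
\end{equation}

In each of these thirteen cases, the $2D\times2D$ argument of $\Gamma$ is obtained by taking a submatrix of $K$, inserting zero rows and columns, and adding a constant matrix. So it has the form $W_0+PKQ$ with fixed $W_0,P,Q$. By \eqref{eq:Gamma}, the thirteen matrices are $M_{\Sigma_1}(K),\dots,M_{\Sigma_{13}}(K)$ for certain complex plants $\Sigma_j$ with $9k$ states each. Put
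\[
g(K)=\max_{1\le j\le13}\alpha(M_{\Sigma_j}(K)).
\]
This is a continuous function of $K$.

Let $K_1,\dots,K_{d_k}$ be the gains in which $T$ and all the $S_j$ vanish and $(X,Z_1,\dots,Z_9)$ solves \eqref{eq:system}. By Proposition~\ref{prop:test}(a), $g(K_\mu)=0$ for every $\mu$.

We claim that $g>0$ on a punctured neighbourhood of each $K_\mu$. Suppose that $K$ is close to $K_\mu$ and $g(K)\le0$. Proposition~\ref{prop:test}(b), applied to \eqref{eq:four}, shows that $T$ and all the $S_j$ vanish. The matrices \eqref{eq:nine} are then $\Gamma(X-\Theta_j,V_j)$. The products $(X-\Theta_j)V_j$ are small, because they vanish at $K_\mu$. By Proposition~\ref{prop:test}(b) again they are zero, which is \eqref{eq:system}. That system has finitely many solutions, so $K=K_\mu$. This proves the claim.

Choose disjoint closed balls $\mathcal B_\mu$ centred at the $K_\mu$, and $\varepsilon>0$, such that $g\ge2\varepsilon$ on all the spheres $\partial\mathcal B_\mu$. Apply Proposition~\ref{prop:merge} to $\Sigma_1,\dots,\Sigma_{13}$, the set $\bigcup_\mu\mathcal B_\mu$ and this $\varepsilon$. We obtain a real plant with $2\cdot13\cdot9k=234k$ states. Subtract $\varepsilon I$ from its state matrix, and add $n-234k$ uncoupled states governed by $\dot x=-x$. The resulting plant $\Sigma$ satisfies, for every $\mu$,
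\begin{equation}\label{eq:barrier}
\alpha(M_\Sigma(K_\mu))<0,\qquad
\alpha(M_\Sigma(K))>0\quad\text{for all }K\in\partial\mathcal B_\mu .
\end{equation}
Thus $K_\mu\in\St(\Sigma)$, and its component is contained in $\mathcal B_\mu$. This gives $d_k$ distinct bounded components, and $d_k\ge(3/e)^{3k^2}$ by Lemma~\ref{lem:count}.

Finally, \eqref{eq:barrier} consists of strict inequalities on compact sets. It therefore remains true for all plants near $\Sigma$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:variants}}

\begin{proof}[Proof of Corollary~\ref{cor:variants}]
(a) In the open set of Theorem~\ref{thm:lower} choose a plant for which $C$ has rank $12k$ and $CB$ has rank $5k$. The image of $B$ then has dimension $5k$ and meets $\ker C$ only in $0$. Choose a basis of $\R^n$ whose first $5k$ vectors span the image of $B$ and whose last $n-12k$ vectors span $\ker C$. In this basis $K\mapsto BKC$ is a linear isomorphism onto the space of matrices supported in the upper left $5k\times12k$ block.

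(b) For the upper bound, replace the last equation in \eqref{eq:lyap} by $P-MPM^T=I$. As $P=L^2$ is positive semidefinite, this equation makes $P$ positive definite. If $M^Tw=\lambda w$ with $w\neq0$, then $(1-|\lambda|^2)\,w^*Pw=|w|^2$, so $|\lambda|<1$. Conversely, if all the eigenvalues of $M$ lie in the open unit disc, the unique solution is $P=\sum_{j\ge0}M^j(M^T)^j$. The rest of the proof is unchanged.

For the lower bound, take $(A,B,C)$ satisfying \eqref{eq:barrier}, and replace it by $(I+\tau A,\tau B,C)$ with $\tau>0$. Each closed loop eigenvalue $\lambda$ becomes $1+\tau\lambda$. The spectral radius is then larger than $1$ on all the spheres $\partial\mathcal B_\mu$. For small $\tau$ it is smaller than $1$ at all the $K_\mu$. These conditions are again open.

(c) One has $J(K)\ge-1/(2\alpha(M_\Sigma(K)))$ on $\St(\Sigma)$; see \cite[Section 3]{FP}. So the continuous function $J$ tends to infinity at the boundary of $\St(\Sigma)$, and it attains a minimum on every bounded component.
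\end{proof}

\section{Conclusion and open problems}

We have shown that the largest number of connected components of the set of stabilizing static output feedback gains of a plant with $n$ states is $2^{\Theta(n^2)}$. This order of growth is the same for structured and for unconstrained gains, and in continuous and in discrete time. Several questions remain.

\begin{enumerate}
\item[1.] Does $n^{-2}\log\beta(n)$ converge, and to what limit? The constants in Theorems~\ref{thm:upper} and \ref{thm:lower} are far apart.

\item[2.] What is the order of the logarithm of the maximum number of components when $n$, $m$ and $p$ are all prescribed? Our lower bound concerns the range in which $m$ and $p$ are both proportional to $n$.

\item[3.] Our proof gives no bound on the size of the entries of the plant. Can $2^{\Omega(n^2)}$ components be attained by integer plants whose entries have bit size polynomial in $n$?
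\end{enumerate}

\end{document}
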